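# Determination of the complex charged scalar couplings in $\bar B\to D^{(*)}\tau\bar\nu_\tau$ without the $B$ momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forward-backward asymmetries of the tau decay products in $\bar B\to D^{(*)}\tau\bar\nu_\tau$ constrain charged scalar effects. Their definition requires the $B$ momentum, which is not known at a hadron collider. We show that the $B$ flight direction is sufficient. For every smooth function of the $B$ momentum and the visible momenta, we construct a bounded event weight with exactly the same mean, using only the visible momenta and the flight direction. The weights do not depend on the production spectrum or on the decay dynamics. We find the condition for a weight of finite variance to exist, and show that the forward-backward asymmetries can be measured with such weights. Two closed-form weights then determine the complex scalar couplings through linear equations, including the signs of their imaginary parts.

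## 1 Introduction

A Higgs sector with more than one doublet contains a charged scalar, which can modify the semitauonic $B$ decays. Its effects are usually discussed through the ratios $R(D^{(*)})=\Gamma_\tau/\Gamma_\ell$ of the rates into a tau and into a light lepton. We describe them by

$$
\mathcal H_{\rm eff}=\frac{4G_FV_{cb}}{\sqrt2}\Big[(\bar c\gamma^\mu P_Lb)(\bar\tau\gamma_\mu P_L\nu)+m_\tau\,\bar c\,(C_{S_R}P_R+C_{S_L}P_L)\,b\;(\bar\tau P_L\nu)\Big]+{\rm H.c.}\tag{1}
$$

The $D$ mode depends on $C^+$ and the $D^*$ mode on $C^-$, where

$$
C^\pm=\frac{C_{S_R}\pm C_{S_L}}{m_b\mp m_c}.\tag{2}
$$

Sakaki and Tanaka [1] combined $R(D^{(*)})$ with the forward-backward asymmetries $A_{FB}(D^{(*)},M)$ of the meson $M=\pi,\rho,a_1$ from the tau decay. These quantities fix ${\rm Re}\,C^\pm$ and $|{\rm Im}\,C^\pm|$ (see also Ref. [2]). Hagiwara, Nojiri and Sakaki [3] found that multi-pion tau decays give the sign of ${\rm Im}\,C^+$. The visible distributions have since been derived for general operators, both with unpolarized charm hadrons [4–6] and with the $D^*$ decay included [7–9]. All these distributions are written in variables that require the $B$ momentum. For this reason Ref. [7] directs its method to $e^+e^-$ machines.

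At a hadron collider one measures only the direction of the $B$ momentum, from the production and decay vertices. With two or three neutrinos, a continuous range of magnitudes is compatible with this direction and the visible momenta. Present analyses insert an approximate magnitude. The rest frame approximation, for example, has a $q^2$ resolution of about 22% [10]. The resulting distortion is described by simulated templates [10–12]. A fit to the momentum transverse to the flight direction has also been used in a muonic mode [13].

In this paper we remove the need for the $B$ momentum without approximating it. We show the following.

1. The flight direction and the visible momenta determine the entire distribution that would be seen with a known $B$ momentum. The inversion is explicit and holds for any new physics and any tau decay mode.
2. There is a sharp condition for an observable to have an exact weight of finite variance. The asymmetries of Ref. [1] can be written as means of such observables.
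3. Two bounded weights, together with $R(D^{(*)})$, give $C_{S_R}$ and $C_{S_L}$ as complex numbers, with no discrete ambiguity.

The closest earlier idea known to us is the weight function method of Kawabata, Shimizu, Sumino and Yokoya [14]. It gives integrals over a lepton energy spectrum that are independent of the parent velocity. Here we recover the joint distribution of all visible momenta and the parent momentum.

Our mathematical tools are those of tomography: the correspondence between hyperbolic and Euclidean X-ray transforms [15], the Fourier slice theorem [16], and the estimation of linear functionals by event weights [17]. The new step is to identify the flight-direction data with such a transform and to apply the inversion to these decays.

We assume an exactly measured flight direction and full acceptance for the decay products, except where stated otherwise.

## 2 Flight-direction weights and forward-backward asymmetries

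### 2.1 Kinematics

From now on $D$ stands for $D$ or $D^*$. We work in its rest frame, the $D$ frame, which is known in every event. Let $y$ denote the visible momenta in this frame, and let $\vec\beta$ be the unknown velocity of the $B$. Then

$$
w=(1-\beta^2)^{-1/2},\qquad q^2=m_B^2+m_D^2-2m_Bm_Dw .
$$

The physical region $q^2\ge m_\tau^2$ has $\beta^2<0.52$. Any Lorentz-invariant function of $p_B$ and the visible momenta is a rotation-invariant function $\phi(\vec\beta,y)$. We call it an observable.

Let $\vec n$ be the flight direction in the laboratory. Boost the two null vectors $(1,\pm\vec n)$ to the $D$ frame, and call their directions $\hat\ell_\pm$. We define

$$
\vec a=\frac{\hat\ell_++\hat\ell_-}{2},\qquad \hat b=\frac{\hat\ell_+-\hat\ell_-}{|\hat\ell_+-\hat\ell_-|}.\tag{3}
$$

Both vectors are measured. Since $p_B$ is a positive combination of the two null vectors, $\vec\beta$ lies on the chord from $\hat\ell_-$ to $\hat\ell_+$. Therefore

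$$
\vec a=\vec\beta-(\vec\beta\cdot\hat b)\,\hat b .\tag{4}
$$

Each event thus gives a line that contains the $B$ velocity.

The distribution of this line is universal. In the $B$ frame the two null vectors are proportional to $(1,\pm\hat e)$. The $B$ has spin zero, so at any fixed $B$ momentum all orientations of its decay products are equally probable. For rotation-invariant functions we may equivalently fix the decay configuration and take $\hat e$ to be isotropic.

Now boost to the $D$ frame, and split $\hat e$ into parts along and across $\hat\beta$. The vectors $(1,\vec 0)$ and $(0,\hat e)$ become $w(1,\vec\beta)$ and $(w\beta e_\parallel,\,we_\parallel\hat\beta+\vec e_\perp)$. Their combination with no time component points along the chord, so

$$
\hat b\propto \vec e_\perp+\frac{e_\parallel}{w}\hat\beta .
$$

The inverse map multiplies the parallel component by $w$ and normalizes the result. Its Jacobian on the sphere is $w\,(b_\perp^2+w^2b_\parallel^2)^{-3/2}$. By Eq. (4), $b_\perp^2+w^2b_\parallel^2=w^2(1-a^2)$. Hence

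$$
\frac{d\Omega_e}{4\pi}=\frac{1-\beta^2}{(1-a^2)^{3/2}}\;\frac{d\Omega_b}{4\pi}.\tag{5}
$$

The laboratory energy of the $B$ has dropped out. The density is also a product of a function of the point and a function of the line, as in Ref. [15].

### 2.2 Exact weights

We call a rotation-invariant function $W(\vec a,\hat b,y)$ an exact weight for $\phi$ if its average over $\hat e$ equals $\phi$ at each physical decay configuration, apart from a set of measure zero. The event averages then satisfy

$$
\langle W\rangle=\langle\phi\rangle\tag{6}
$$

for every production spectrum and every decay amplitude.

Put

$$
W=(1-a^2)^{3/2}\,V,\qquad \psi=w^2\phi .
$$

By Eq. (5), $W$ is exact if and only if

$$
\int\frac{d\Omega_b}{4\pi}\,V\big(\vec\beta-(\vec\beta\cdot\hat b)\hat b,\;\hat b,\;y\big)=\psi(\vec\beta,y).\tag{7}
$$

This is the back-projection equation of Euclidean tomography. We give two solutions, which are proved in Appendix A.

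For a general observable, extend $\psi$ outside the physical region to a function of compact support. Let $\tilde\psi(\vec\xi,y)=\int d^3\beta\,e^{-i\vec\xi\cdot\vec\beta}\psi$. Then

$$
V=\frac1{4\pi^3}\int_{\vec\xi\cdot\hat b=0}d^2\xi\;|\vec\xi|\,\tilde\psi(\vec\xi,y)\,e^{i\vec\xi\cdot\vec a}.\tag{8}
$$

This is bounded when $\phi$ is smooth.

If $\psi$ is a homogeneous polynomial of degree $j$ in $\vec\beta$, there is a polynomial solution,

$$
V=\frac{j+2}{\pi}\int_{-1}^1d\sigma\,\sqrt{1-\sigma^2}\;\psi(\vec a+i\sigma a\,\hat b,\;y).\tag{9}
$$

In particular, with $(x)_j$ the rising factorial, the map $\psi\to V$ gives

$$
\beta_i\beta_l\to2a_ia_l-\tfrac12a^2b_ib_l,\qquad
\beta^{2j}\vec\beta\to\frac32\,\frac{(5/2)_j}{(2)_j}\,a^{2j}\,\vec a .\tag{10}
$$

A rotation-invariant distribution of bounded support is determined by the means of the invariant polynomials. By Eq. (9), the mean of $w^{-2}$ times any such polynomial in $(\vec\beta,y)$ is measurable. **The distribution of the visible momenta and the flight direction therefore determines the distribution of $(\vec\beta,y)$ uniquely.**

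We have not used Eq. (1). Any coupling that can be identified from the distributions of Refs. [3–9] for a $B$ meson can thus be identified without the $B$ momentum. This includes vector, tensor and right-handed neutrino couplings.

### 2.3 Statistical errors

The sample mean of $W$ over $N$ events has an error of order $N^{-1/2}$ if $\langle W^2\rangle$ is finite. Let $f(\vec\beta,y)$ be the event density with respect to $d^3\beta\,d\nu(y)$, where $\nu$ is a phase-space measure for the visible momenta. Define

$$
\|\psi\|_s^2=\int\frac{d^3\xi}{(2\pi)^3}\,|\vec\xi|^{2s}|\tilde\psi|^2 .
$$

Appendix A shows that the weight (8) obeys

$$
\langle W^2\rangle\le\frac2\pi\int d\nu\,\Big(\sup_{\vec\beta}f\Big)\|\psi\|_{1/2}^2,
\qquad
\langle W^2\rangle\le{\rm const}\int d\nu\,\|f\|_0\,\|\psi\|_1^2 .\tag{11}
$$

The exponent $1/2$ cannot be lowered by another choice of weight. Fix $y$ and an open ball of velocities on which $f$ is bounded away from zero. If any exact weight has a finite second moment there, then $\psi$ belongs locally to the Sobolev space $H^{1/2}$ in that ball. **Where the density is bounded above and below, half a derivative in $\vec\beta$ is thus necessary and sufficient.**

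A step across a surface is not in $H^{1/2}$. Bins in $q^2$ should therefore have smooth edges.

### 2.4 Forward-backward asymmetries

Let $k$ be the momentum of $M$. Let $\theta_M$ be the angle between $D$ and $M$ in the $\tau\bar\nu_\tau$ rest frame, which we call the $q$ frame. The asymmetry of Ref. [1] is

$$
A_{FB}(D,M)=\langle{\rm sign}\cos\theta_M\rangle .
$$

This observable has a step, but it can be replaced by a milder one. For dimension-six operators the lepton pair has angular momentum at most one. The distribution is then a quadratic polynomial in $\cos\theta_M$ at fixed $q^2$ and meson energy [5, 6]. Consequently

$$
A_{FB}(D,M)=\tfrac32\langle\cos\theta_M\rangle .\tag{12}
$$

The function $\cos\theta_M$ is singular at no more than two points in $\vec\beta$. In Appendix A we check that the second bound in Eq. (11) is finite for it, at any fixed nonzero meson mass. **The asymmetries $A_{FB}(D^{(*)},M)$ are therefore means of flight-direction weights with finite variance.** The relations of Ref. [1] between these asymmetries and $C^\pm$ apply without change.

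### 2.5 Selection and resolution

Equation (6) holds at each fixed $B$ momentum and decay time. It is unaffected by cuts on the flight direction or the flight length. A known efficiency that depends on measured quantities, and is bounded away from zero, is removed by weighting with its inverse.

Uniqueness also survives a simple model of angular resolution. For any four-vector $K$, let $K_T^2=\vec K^2-(\vec K\cdot\vec n)^2$ in the laboratory, and let $v_B=p_B/m_B$. Since $K_T$ is invariant under boosts along $\vec n$, the isotropy of $\hat e$ gives

$$
\int\frac{d\Omega_e}{4\pi}\,K_T^{2j}=\frac{j!}{(3/2)_j}\big[(v_B\cdot K)^2-K^2\big]^j .
$$

The powers $(v_B\cdot K)^{2j}$ span the even polynomials in $v_B$. Every such polynomial therefore has an exact weight that is polynomial in $\vec n$. Even polynomials separate points, because $v_B^0>0$, so their means again determine the distribution.

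Suppose the measured direction $\vec n'$ is smeared about $\vec n$, axially symmetrically and independently of the event. Suppose also that its Legendre moments $\kappa_l=\langle P_l(\vec n\cdot\vec n')\rangle$ are known and nonzero. Smearing multiplies a spherical harmonic of degree $l$ by $\kappa_l$. Dividing each of the finitely many harmonics of the weight by $\kappa_l$ restores Eq. (6).

## 3 Results for the charged scalar couplings

We now choose observables whose weights have a closed form. We write $C=C^+$ for the $D$ mode and $C=C^-$ for the $D^*$ mode, and set

$$
r=\frac{m_D}{m_B},\qquad \eta=1-\frac rw,\qquad \delta=\frac{m_\tau}{\sqrt{q^2}},\qquad g=\frac{\beta\sqrt{q^2}}{m_Bw^3}.
$$

For $\tau^-\to\pi^-\pi^0\nu_\tau$, $k$ is the total pion momentum. We define $Q$ as the part of $p_{\pi^-}-p_{\pi^0}$ orthogonal to $k$, normalized to $Q^2=-1$.

In the $q$ frame, with the $z$ axis along the $D$, we take

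$$
\phi_F=g\,k_z,\qquad \phi_T=g\,Q^0(\vec k\times\vec Q)_z .\tag{13}
$$

The first is a forward-backward moment, since $k_z=|\vec k|\cos\theta_M$. The second is a moment of the CP-odd correlation found in Ref. [3].

In the $D$ frame, $q=m_Bw(\eta,\vec\beta)$ and $\hat z=-\hat\beta$. Boosting along $\hat z$, and writing $\vec N=\vec k\times\vec Q$ with all components now in the $D$ frame, we find

$$
w^2\phi_F=\beta^2k^0-\eta\,\vec\beta\cdot\vec k,\qquad
w^2\phi_T=(\vec\beta\cdot\vec Q-\eta\,Q^0)\,\vec\beta\cdot\vec N .\tag{14}
$$

Expand $\eta=1-r\sqrt{1-\beta^2}$ in powers of $\beta^2$ and apply Eq. (10). The series converges uniformly in the physical region. It gives $\eta\vec\beta\to\frac32\Phi\,\vec a$, with

$$
\Phi=1-r\;{}_2F_1\!\left(-\tfrac12,\tfrac52;2;a^2\right).
$$

The exact weights are therefore

$$
W_F=\tfrac32(1-a^2)^{3/2}\big[a^2k^0-\Phi\,\vec a\cdot\vec k\big],\tag{15}
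$$

$$
W_T=(1-a^2)^{3/2}\Big[2(\vec a\cdot\vec Q)(\vec a\cdot\vec N)-\tfrac12a^2(\hat b\cdot\vec Q)(\hat b\cdot\vec N)-\tfrac32\Phi\,Q^0\,\vec a\cdot\vec N\Big].\tag{16}
$$

Both are bounded, because $a^2\le\beta^2<0.52$.

The decay calculation in Appendix B gives our main result:

$$
\boxed{\;R(D^{(*)})\,\langle W_F\rangle=X_0+X_1\,{\rm Re}\,C,\qquad R(D^{(*)})\,\langle W_T\rangle=Y\,{\rm Im}\,C\;}\tag{17}
$$

The averages are taken over the events of the chosen tau decay channel. The coefficients are

$$
X_0=\frac1{6\Gamma_\ell}\int dq^2\,\mathcal N g\sqrt{q^2}\,\big[2\delta^2\lambda_1h_tH_0+\lambda_2(H_+^2-H_-^2)\big],\tag{18}
$$

$$
X_1=\frac{m_\tau^2}{3\Gamma_\ell}\int dq^2\,\mathcal N g\sqrt{q^2}\,\lambda_1h_tH_0,\tag{19}
$$

$$
Y=\frac{\alpha_2}{3\Gamma_\ell}\int dq^2\,\mathcal N g\,(q^2)^{3/2}(1-\delta^4)\,h_tH_0 .\tag{20}
$$

Here $h_t$, $H_0$ and $H_\pm$ are the Standard Model helicity amplitudes, with $H_\pm=0$ for the $D$ meson. With $|\vec p_D|$ measured in the $B$ frame,

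$$
\mathcal N=\frac{G_F^2|V_{cb}|^2|\vec p_D|\,q^2(1-\delta^2)^2}{64\pi^3m_B^2},
$$

$$
\lambda_1=\alpha_0(1-\delta^2)+\alpha_1(5+\delta^2),\qquad
\lambda_2=\alpha_0(1-\delta^2)-\alpha_1(1+5\delta^2).
$$

The constants $\alpha_i$ describe the tau decay. With $x=k^2/m_\tau^2$ they are as follows.

| Channel | $\alpha_0$ | $\alpha_1$ | $\alpha_2$ |
|---|---|---|---|
| $\pi$ | $\frac{1+x}2$ | $\frac{1-x}6$ | – |
| $\pi^-\pi^0$ | $\frac{1+x}2$ | $\frac{(1-x)(1-2x)}{6(1+2x)}$ | $\frac{1-x^2}{6(1+2x)}$ |
| narrow $\rho$ or $a_1$ | $\frac{1+x}2$ | $\frac{(1-x)(1-2x)}{6(1+2x)}$ | – |

For two pions they are averaged over the measured mass spectrum, which we restrict to $x\le1/2$. This restriction does not bias the $B$ decay, because the tau rate at fixed $k^2$ is independent of the tau spin. The $\pi$, $\rho$ and $a_1$ masses also satisfy $x\le1/2$. Thus $\lambda_1>0$ in all these channels, and $\alpha_2>0$.

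The only property of the form factors needed for invertibility is $h_tH_0>0$. This product is a positive kinematic factor times $f_+f_0$ for the $D$, and times the product of the timelike and longitudinal axial form factors for the $D^*$. In the heavy-quark limit both modes give

$$
h_tH_0=\frac{m_Bm_D(m_B^2-m_D^2)}{q^2}\,(w+1)\sqrt{w^2-1}\;\xi(w)^2 ,
$$

where $\xi$ is the Isgur–Wise function.

It follows that $X_1>0$ and $Y>0$, so Eq. (17) has exactly one solution:

$$
C=\frac{R\langle W_F\rangle-X_0}{X_1}+i\,\frac{R\langle W_T\rangle}{Y},\qquad
C_{S_{R,L}}=\frac{(m_b-m_c)C^+\pm(m_b+m_c)C^-}{2}.\tag{21}
$$

The two-pion channel alone supplies both terms, in both the $D$ and the $D^*$ mode. The fourfold ambiguity left by $R(D^{(*)})$ for real couplings is absent. So are the two sign ambiguities of the imaginary parts left in Ref. [1].

The statistical cost of not knowing $p_B$ is easy to obtain near zero recoil. There $\phi_F\simeq-(1-r)\vec\beta\cdot\vec k$ and $W_F\simeq-\frac32(1-r)\vec a\cdot\vec k$. At leading order in $\beta$, averaging over $\hat b$ gives

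$$
\phi_F^2=(1-r)^2\beta^2k_\parallel^2,\qquad
\overline{W_F^2}=(1-r)^2\beta^2\left(\tfrac65k_\parallel^2+\tfrac3{20}k_\perp^2\right).
$$

In this limit $\vec k$ is isotropic, so the variance grows only by a factor $3/2$. At other recoils the second moment is the integral of the square of Eq. (15) against Eq. (5).

## 4 Conclusion

In the rest frame of the charm meson, the $B$ flight direction confines the $B$ velocity to a line whose distribution is the universal function (5). This turns the missing $B$ momentum into an invertible problem of tomography, for any number of neutrinos. Every smooth observable has an exact bounded weight, and Section 2.3 gives the condition for finite variance.

The forward-backward asymmetries of Ref. [1] can be measured in this way. The weights (15) and (16) go further and determine the complex couplings $C_{S_R}$ and $C_{S_L}$ uniquely through Eq. (21). Neither the tau momentum nor the $B$ momentum is needed.

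These are analytic results, and we have not simulated a detector. We have not treated backgrounds, regions of zero acceptance, or the bias that arises when displaced tau tracks are used to locate the $B$ vertex. These effects must be included in an estimate of the experimental sensitivity.

## Appendix A: Inversion and variance

A bar denotes the average $\int d\Omega_b/4\pi$, and we suppress $y$.

**Proof of Eq. (8).** Since $\overline{\delta(\vec\xi\cdot\hat b)}=1/(2|\vec\xi|)$,

$$
\overline{\int_{\vec\xi\cdot\hat b=0}d^2\xi\,G(\vec\xi)}=\int\frac{d^3\xi}{2|\vec\xi|}\,G(\vec\xi).\tag{A1}
$$

On the plane of integration, $\vec\xi\cdot\vec a=\vec\xi\cdot\vec\beta$. The average of Eq. (8) is therefore $(2\pi)^{-3}\int d^3\xi\,\tilde\psi\,e^{i\vec\xi\cdot\vec\beta}=\psi$.

**Proof of Eq. (9).** In this paragraph take $\vec\beta=\beta\hat z$. At fixed azimuth write $\hat b=\sin\omega\,\hat z+\cos\omega\,\hat x$, with $|\omega|\le\pi/2$ and measure $\frac12\cos\omega\,d\omega$. Then $\vec a=\beta\cos\omega\,(\cos\omega\,\hat z-\sin\omega\,\hat x)$, and the point $\vec a+i\sigma a\hat b$ has coordinates

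$$
z\pm ix=\beta\cos\omega\,(1\mp\sigma)\,e^{\mp i\omega}.
$$

On this plane $\psi$ is a sum of monomials $(z+ix)^p(z-ix)^{p'}$ with $p+p'=j$. Each equals $\beta^j$ at $\vec\beta$. The average of Eq. (9) for one monomial is $\frac{j+2}{2\pi}\beta^j$ times the product of the two beta integrals

$$
\int_{-1}^1d\sigma\,(1-\sigma)^{p+\frac12}(1+\sigma)^{p'+\frac12}=\frac{2^{j+2}\,\Gamma(p+\frac32)\Gamma(p'+\frac32)}{(j+2)!},
$$

$$
\int_{-\pi/2}^{\pi/2}d\omega\,\cos^{j+1}\!\omega\;e^{i(p'-p)\omega}=\frac{\pi\,(j+1)!}{2^{j+1}\,\Gamma(p+\frac32)\Gamma(p'+\frac32)}.
$$

Their product is $2\pi/(j+2)$, which proves Eq. (7).

**Proof of Eq. (11).** Let $\mathcal Ih(\vec a,\hat b)=\int ds\,h(\vec a+s\hat b)$. Its Fourier transform in $\vec a$ is the restriction of $\tilde h$ to the plane $\vec\xi\cdot\hat b=0$. For functions of $\vec a$ we use the two-dimensional version of $\|\cdot\|_s$. Plancherel's theorem and Eq. (A1) give, for the solution (8),

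$$
\overline{\|V\|_s^2}=\frac1\pi\|\psi\|_{s+1/2}^2,\qquad
\overline{\|\mathcal Ih\|_0^2}=\pi\|h\|_{-1/2}^2 .\tag{A2}
$$

The first identity extends Eq. (7) by continuity to all $\psi\in H^{1/2}$, for almost every $\vec\beta$.

By Eq. (5), the second moment at fixed $\vec\beta$ is $(1-\beta^2)\overline{(1-a^2)^{3/2}V^2}$. It lies between $(1-\beta^2)^{5/2}\,\overline{V^2}$ and $\overline{V^2}$. Hence

$$
\langle W^2\rangle\le\int d\nu\;\overline{\int d^2a\,(\mathcal If)\,V^2}.
$$

Chords of the unit ball have length at most 2. Thus $\mathcal If\le2\sup f$, which with Eq. (A2) gives the first bound.

For the second bound, the same fact gives $\|\mathcal If\|_0\le\sqrt2\,\|f\|_0$. Apply the Cauchy–Schwarz inequality in $\vec a$, then the planar Sobolev inequality $\|V\|_{L^4}\le{\rm const}\,\|V\|_{1/2}$, and then Eq. (A2) with $s=1/2$.

**Necessity of $H^{1/2}$.** Suppose an exact weight has a finite second moment on a ball $U$ where $f$ is bounded below. Then $\int_Ud^3\beta\,\overline{V^2}<\infty$.

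Let $U'$ be a smaller concentric ball, and let $V'$ equal $V$ on lines that meet $U'$ and vanish on other lines. Lines that meet $U'$ have a length inside $U$ that is bounded below, so $\overline{\|V'\|_0^2}<\infty$. The back-projection $\psi'$ of $V'$ equals $\psi$ on $U'$. For every test function $h$, Eq. (A2) gives

$$
\Big|\int d^3\beta\,h\psi'\Big|=\Big|\overline{\int d^2a\,(\mathcal Ih)V'}\Big|\le\Big(\pi\,\overline{\|V'\|_0^2}\Big)^{1/2}\|h\|_{-1/2}.
$$

By duality $\|\psi'\|_{1/2}<\infty$, as claimed.

**The observable $\cos\theta_M$.** Multiply it by a smooth function of $q^2$ that equals 1 for $q^2\ge m_\tau^2$ and vanishes for $q^2\le m_\tau^2/2$. Let $\vec k_q$ be the meson momentum in the $q$ frame, reached by a pure boost from the $D$ frame. It is smooth in $\vec\beta$, and $\cos\theta_M=-\hat\beta\cdot\hat k_q$. Therefore

$$
|\nabla\psi|\le{\rm const}\left(\frac1\beta+\frac1{|\vec k_q|}\right).
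$$

The $q$ frame has velocity $\vec\beta/\eta$. This is a diffeomorphism of $\vec\beta$ on the region considered, since $d(\beta/\eta)/d\beta=(1-rw)/\eta^2>0$.

The relative rapidity of two frames is at least the Euclidean distance between their velocities. Hence $|\vec k_q|\ge m_M|\vec\beta/\eta-\vec k/k^0|$. It follows that $1/|\vec k_q|$ is square integrable in $\vec\beta$, uniformly in $k$, and so $\|\psi\|_1$ is uniformly bounded.

It remains to bound $f$. The meson energy $E_q$ in the $q$ frame is linear in the cosine of the tau decay angle, with a slope proportional to $q^2-m_\tau^2$. The rate contains the factor $(q^2-m_\tau^2)^2$, so its density in $E_q$ is bounded. The angular distribution is a nonnegative quadratic polynomial, and is bounded by a constant times its mean.

Now $|\vec p_D|\,dq^2$ is $\beta^2d\beta$ times a bounded factor, and $d\nu=d^3k/k^0=|\vec k_q|\,dE_q\,d\Omega$. Thus $f\le{\rm const}/|\vec k_q|$, and $\|f\|_0$ is uniformly bounded too. The allowed range of $k$ has finite $\nu$-measure, so the second bound in Eq. (11) is finite.

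## Appendix B: Decay amplitudes

**Tau production.** The identity $\bar u_\tau\,q_\mu\gamma^\mu P_Lv=m_\tau\bar u_\tau P_Lv$ and the quark equations of motion absorb the scalar operators into the timelike amplitude [18]:

$$
H_t=h_t(1+Cq^2).
$$

Take the $q$ frame with $\hat z$ along the $D$. The hadronic current $J^\mu$ of $\bar c\gamma^\mu(1-\gamma_5)b$, with this modification, is $(H_t,H_0\hat z)$ for helicity zero. For $D^*$ helicity $\pm1$ it is $(0,H_\pm(\hat x\mp i\hat y)/\sqrt2)$. Overall phases are removed so that $h_t$, $H_0$ and $H_\pm$ are real. Their expressions in form factors are standard; see Ref. [19] for the $D^*$. The helicities add incoherently, because the $D^*$ decay is integrated over.

Let the tau move along $\hat e_3=(\sin\theta,0,\cos\theta)$, with $\hat e_1=(\cos\theta,0,-\sin\theta)$ and $\hat e_2=\hat y$. Let $\chi_+$ be the spinor with spin along $\hat e_3$. In the chiral representation, the tau spin state is proportional to

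$$
\sqrt{E_\tau-|\vec p_\tau|\,\vec\sigma\cdot\hat e_3}\;\,(J^0+\vec J\cdot\vec\sigma)\,\chi_+ .
$$

Since $E_\tau-|\vec p_\tau|=\delta^2(E_\tau+|\vec p_\tau|)$, its components for the three helicities are

$$
(\Psi_+,\Psi_-)=\big(\delta(H_t+H_0\cos\theta),\,-H_0\sin\theta\big),\qquad
\frac{H_\pm}{\sqrt2}\big(\delta\sin\theta,\;\cos\theta\pm1\big).
$$

Summing over the helicities, define

$$
S_0=\sum(|\Psi_+|^2+|\Psi_-|^2),\quad S_3=\sum(|\Psi_+|^2-|\Psi_-|^2),\quad S_1+iS_2=2\sum\Psi_+^*\Psi_- .
$$

The rate is $d\Gamma=\mathcal NS_0\,dq^2\,d\cos\theta/2$, and the tau polarization is $P_i=S_i/S_0$.

Let $[\cdot]$ be the average over $\cos\theta$, and put $\Delta=H_+^2-H_-^2$ and $I=h_tH_0(1+q^2{\rm Re}\,C)$. Then

$$
[S_0\cos\theta]=\tfrac23\delta^2I+\tfrac13\Delta,\qquad
[S_3\cos\theta]=\tfrac23\delta^2I-\tfrac13\Delta,
$$

$$
[S_1\sin\theta]=-\tfrac43\delta I+\tfrac23\delta\Delta,\qquad
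[S_2\sin\theta]=\tfrac43\delta\,h_tH_0\,q^2\,{\rm Im}\,C.\tag{B1}
$$

**Tau decay.** In the tau rest frame, define $\alpha_{0,1}$ by $\langle k^0\rangle=\alpha_0m_\tau$ and $\langle\vec k\rangle=\alpha_1m_\tau\vec P$. For a single meson the angular distribution is $1+\alpha\vec P\cdot\hat k$. Here $\alpha=1$ for the pion and $\alpha=(1-2x)/(1+2x)$ for spin one [20]. This gives the tabulated values.

For $\pi^-\pi^0$, isospin symmetry makes the hadronic current proportional to $Q$. At fixed $k^2=\mu^2$ the distribution is proportional to $L^0+\vec P\cdot\vec L$, with $L=2(Q\cdot p_\nu)Q+p_\nu$.

Put $t=p_\tau/m_\tau$, and let $P^\mu$ be the polarization four-vector. Rotation and reflection covariance in the tau frame give

$$
\langle Q^\mu(k^\rho Q^\sigma-k^\sigma Q^\rho)\rangle
=g^{\mu\rho}(AP+A't)^\sigma+m_\tau\alpha_2\,t^\mu t^\rho P^\sigma-(\rho\leftrightarrow\sigma).\tag{B2}
$$

In that frame the $(0,0,i)$ component is $(A+m_\tau\alpha_2)P^i$, and the spatial trace $(j,j,i)$ is $-2AP^i$. Hence $m_\tau\alpha_2\vec P=\langle\vec Z\rangle$, where

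$$
\vec Z=Q^0(k^0\vec Q-Q^0\vec k)+\tfrac12\big[(\vec Q\cdot\vec k)\vec Q-\vec Q^2\,\vec k\big].
$$

Choose axes with $k=(E,0,0,\kappa)$, so that $E+\kappa=m_\tau$. Then $Q=(\kappa c/\mu,\,s,\,0,\,Ec/\mu)$, where $c$ and $s$ are the cosine and sine of the pion angle in the $\pi\pi$ frame. We obtain

$$
L^0=\kappa\Big(1+\frac{2\kappa m_\tau c^2}{\mu^2}\Big),\qquad
\vec L=\kappa\Big(\frac{2m_\tau sc}{\mu},\,0,\,\frac{2m_\tau Ec^2}{\mu^2}-1\Big),
$$

$$
\vec Z=\kappa\Big(\frac{3Esc}{2\mu},\,0,\,\frac{3c^2-1}2\Big).
$$

Averaging over $c$, with the same bracket notation,

$$
[L^0]=\frac{\kappa(m_\tau^2+2\mu^2)}{3\mu^2},\qquad
[L_z]=\frac{\kappa(m_\tau^2-2\mu^2)}{3\mu^2},\qquad
[\vec Z\cdot\vec L]=\frac{2\kappa^2Em_\tau}{3\mu^2}.
$$

The average over orientations gives $m_\tau\alpha_1=\kappa[L_z]/(3[L^0])$ and $m_\tau\alpha_2=[\vec Z\cdot\vec L]/(3[L^0])$. With $E=m_\tau(1+x)/2$ and $\kappa=m_\tau(1-x)/2$, these are the values in the table.

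**The two moments.** In the $q$ frame, $E_\tau=\sqrt{q^2}(1+\delta^2)/2$ and $|\vec p_\tau|=\sqrt{q^2}(1-\delta^2)/2$. Boosting the first moment of $k$ to this frame gives

$$
S_0\langle k_z\rangle=\frac{\sqrt{q^2}}2\Big\{\alpha_0(1-\delta^2)S_0\cos\theta+\alpha_1(1+\delta^2)S_3\cos\theta-2\alpha_1\delta\,S_1\sin\theta\Big\}.
$$

In the $(0,x,y)$ component of Eq. (B2) the metric terms vanish, leaving

$$
S_0\langle Q^0(\vec k\times\vec Q)_z\rangle=m_\tau\alpha_2\,\frac{1-\delta^4}{4\delta^2}\,S_2\sin\theta .
$$

By Eq. (B1), the averages of these two expressions over $\cos\theta$ are

$$
\frac{\sqrt{q^2}}6\big(2\delta^2\lambda_1I+\lambda_2\Delta\big),\qquad
\frac{\alpha_2}3\,(q^2)^{3/2}(1-\delta^4)\,h_tH_0\,{\rm Im}\,C .
$$

Multiplying by $\mathcal Ng/\Gamma_\ell$ and integrating over $q^2$ gives $R\langle\phi_F\rangle$ and $R\langle\phi_T\rangle$. Together with Eq. (6), this proves Eqs. (17)–(20).
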